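\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem*{clm}{Claim}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{qst}[thm]{Question}

\newcommand{\bN}{\mathbf{N}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\cl}[1]{\overline{#1}}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\dR}{d_{\mathrm{R}}}
\renewcommand{\emptyset}{\varnothing}
\renewcommand{\setminus}{\smallsetminus}
\DeclareMathOperator{\Homeo}{Homeo}

\title[Comeagre orbits, tightness and $\pi$-weight]{Comeagre orbits in universal minimal flows: one point of countable tightness suffices, countable $\pi$-weight does not}
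\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the universal minimal flow $M(G)$ of a Polish group $G$ has a comeagre orbit as soon as one of its closed $G_\delta$ subspaces has a point of countable tightness. Countable $\pi$-weight is not sufficient, even if $G$ is abelian, if $G$ is non-archimedean, or if $M(G)$ is proximal. However, when the $\pi$-weight of $M(G)$ is less than the continuum, every minimal $G$-flow with an $F_\sigma$ orbit equivalence relation is transitive.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{universal minimal flow} $M(G)$ of a Polish group $G$ maps onto all minimal $G$-flows, so its size measures how complicated they can be (definitions are collected at the end of this introduction). It is large when $G$ is locally compact and not compact. For many infinite-dimensional groups it is small, and then it can be described by Ramsey-theoretic means, following Kechris, Pestov, and Todorcevic~\cite{KPT}.

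Ben Yaacov, Melleray, and Tsankov~\cite{BMT} showed that a topological smallness condition is enough to produce such a description. Answering a question of Angel, Kechris, and Lyons~\cite{AKL}, they proved that if $M(G)$ is metrizable, then it has a comeagre orbit; by \cite{MNT}, it is then the completion of $G/G^*$ for an extremely amenable subgroup $G^*$. The non-archimedean case is due to Zucker~\cite{Z16}. Kwiatkowska~\cite{Kw} showed that metrizability is not necessary, and Zucker~\cite{Z21} proved that whenever there is a comeagre orbit, $M(G)$ is the Samuel compactification $S(G/G^*)$ for some such $G^*$. To our knowledge, the weakest topological condition known to yield a comeagre orbit is that of Basso and Zucker~\cite{BZ}: some point of $M(G)$ has a countable neighbourhood basis. Our first result weakens it in two ways.

\begin{thm}\label{t:tight}
Let $G$ be a Polish group. Suppose that $M(G)$, or merely some closed $G_\delta$ subspace of $M(G)$, has a point of countable tightness. Then $M(G)$ has a comeagre orbit, and $M(G) = S(G/G^*)$ for a closed, extremely amenable subgroup $G^* \leq G$.
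\end{thm}

The theorem of Basso and Zucker is the case where the subspace is a singleton. Theorem~\ref{t:tight} applies, for instance, whenever a continuous map from $M(G)$ onto a metrizable space has one metrizable fibre.

A different way of being close to metrizable is to have countable $\pi$-weight, as happens when $M(G)$ is a highly proximal extension of a metrizable flow. This condition is \emph{necessary} for the existence of a comeagre orbit: a comeagre orbit provides a point with a countable neighbourhood basis \cite{Z21}, and the translates of that basis by a countable dense subgroup form a $\pi$-base. The most satisfying form of the theorem of \cite{BMT} would say that it is also sufficient. We show that this is false. Below, $\bT = \mathbf{R}/\mathbf{Z}$.

\begin{thm}\label{t:examples}
For each of the following Polish groups $G$, the flow $M(G)$ is a highly proximal extension of the metrizable flow $K$ indicated, $M(G)$ has countable $\pi$-weight, and all orbits in $M(G)$ are meagre.
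\begin{enumerate}
\item\label{i:ab} The abelian group $c_0(\bT)$ of sequences in $\bT$ tending to $0$, with $K = \bT^\bN$.
\item\label{i:prox} The group of sequences in $\Homeo_+(\bT)$ tending to the identity, with $K = \bT^\bN$. In this case, $M(G)$ is proximal.
\item\label{i:na} The non-archimedean group of automorphisms of the rooted binary tree that preserve the set of eventually zero branches, with $K$ the compact group of all automorphisms of that tree.
\end{enumerate}
\end{thm}

The first two groups carry the topology of uniform convergence, and the third is viewed as a permutation group of the eventually zero branches. The proof of \ref{i:ab} is a metric argument with midpoints, \ref{i:prox} is deduced from \ref{i:ab}, and \ref{i:na} rests on the Halpern--L\"auchli theorem~\cite{HL}. Basso and Zucker~\cite{BZ} ask to what extent the minimal dynamics of $G$ must be wild when $M(G)$ has no comeagre orbit. These examples limit the possible answers (see Remark~\ref{r:BZ}).

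Part of the theorem of \cite{BMT} does survive. Its proof verifies a criterion of Rosendal, which by minimality implies the following: for every open $V \ni 1_G$ there is a finite $F \sub G$ such that $FVF \cdot W$ is dense for all non-empty open $W \sub M(G)$. A small $\pi$-base gives the same conclusion if $V$ may be used a bounded number of times.

\begin{thm}\label{t:bounded}
Let $G$ be a Polish group such that $M(G)$ has $\pi$-weight less than $2^{\aleph_0}$. Then for every open $V \ni 1_G$ there exist a finite $F \sub G$ and $N \geq 1$ such that $(FV)^N \cdot W$ is dense in $M(G)$ for all non-empty open $W \sub M(G)$.
\end{thm}

For such groups, it follows that a minimal flow with an $F_\sigma$ orbit equivalence relation consists of a single orbit (Corollary~\ref{c:Fsigma}). In particular, $M(G)$ has $\pi$-weight $2^{\aleph_0}$ for every locally compact, non-compact Polish group.

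None of the groups in Theorem~\ref{t:examples} is Roelcke precompact, and we have not been able to decide that case. (Roelcke precompact groups for which $M(G)$ has no comeagre orbit do exist \cite{EHN,BHJN}.)

\begin{qst}
Let $G$ be a Roelcke precompact Polish group such that $M(G)$ has countable $\pi$-weight. Must $M(G)$ have a comeagre orbit?
\end{qst}

Here are the definitions used above. A \emph{$G$-flow} is a non-empty compact Hausdorff space with a continuous $G$-action, and a \emph{$G$-map} is a continuous equivariant map. A flow is \emph{minimal} if it has no proper subflow, and \emph{proximal} if the orbit closure of every pair of points meets the diagonal. Up to isomorphism, $M(G)$ is the only minimal flow admitting a $G$-map to every flow, and $G$ is \emph{extremely amenable} if $M(G)$ is a point. A $G$-map between minimal flows is \emph{highly proximal} if every non-empty open subset of its domain contains a fibre. A point $x$ has \emph{countable tightness} in a space $Z$ if whenever $A \sub Z$ and $x \in \cl{A}$, there is a countable $A_0 \sub A$ with $x \in \cl{A_0}$. A \emph{$\pi$-base} is a family of non-empty open sets such that every non-empty open set contains one of them, and the \emph{$\pi$-weight} is the least cardinality of a $\pi$-base.

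Section~\ref{s:topometric} studies tightness in Samuel compactifications and involves no dynamics. Theorems~\ref{t:tight} and~\ref{t:examples} are proved in Section~\ref{s:main}, and Theorem~\ref{t:bounded} and its corollaries in Section~\ref{s:bounded}.

\section{Tightness in the Samuel compactification of a metric space}\label{s:topometric}

Let $(X,d)$ be a bounded metric space and let $S(X)$ be its \emph{Samuel compactification}, the compactification to which exactly the bounded uniformly continuous functions extend. Let $L$ be the set of real-valued $1$-Lipschitz functions on $X$, each identified with its continuous extension to $S(X)$. This identification respects non-strict inequalities and finite maxima and minima. As in \cite{BMT}, we equip $S(X)$ with the distance
\[
  \partial(a,b) = \sup \{ |f(a) - f(b)| : f \in L \}.
\]
Topological terms always refer to the compact topology. The balls $B(x,\eps) = \{z : \partial(x,z) \leq \eps\}$ are closed. Following \cite{Z21}, we call $x \in K \sub S(X)$ a \emph{compatibility point of $K$} if $B(x,\eps) \cap K$ is a neighbourhood of $x$ in $K$ for every $\eps > 0$.

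\begin{thm}\label{t:compat}
Let $K \sub S(X)$ be closed. Every point of countable tightness in $K$ is a compatibility point of $K$.
\end{thm}

When $K$ is a convergent sequence together with its limit, this is the result of \cite{BMT} that convergent sequences are $\partial$-convergent. The proof requires two lemmas. The first is a Lipschitz version of the classical fact that separated countable subsets of $\beta\bN$ have disjoint closures, and we adapt the usual proof.

\begin{lem}\label{l:separation}
Let $A, B \sub S(X)$ be countable and let $\delta > 0$. Suppose that $\partial(y,z) > \delta$ whenever $(y,z)$ belongs to $A \times \cl{B}$ or to $\cl{A} \times B$. Then $\partial(y,z) \geq \delta$ for all $(y,z) \in \cl{A} \times \cl{B}$.
\end{lem}
\begin{proof}
We may assume that both sets are non-empty and enumerate them as $(a_n)$ and $(b_n)$, allowing repetitions. Fix $n$. For each $z \in \cl{B}$, some function in $L$ equals $\delta$ at $a_n$ and is negative at $z$. By compactness, the minimum $f_n$ of finitely many of these functions satisfies $f_n(a_n) = \delta$ and $f_n \leq 0$ on $\cl{B}$. In the same way, we find $g_n \in L$ with $g_n(b_n) = 0$ and $g_n \geq \delta$ on $\cl{A}$. On $X$, define
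\[
  f = \sup_n \, \min(f_n, g_0, \dots, g_n).
\]
Then $f \leq g_0$, so $f \in L$. For every $n$, the inequalities
\[
  \min(f_n, g_0, \dots, g_n) \leq f \leq \max(f_0, \dots, f_{n-1}, g_n)
\]
hold on $X$, hence on $S(X)$. They give $f(a_n) \geq \delta$ and $f(b_n) \leq 0$. Thus $f \geq \delta$ on $\cl{A}$ and $f \leq 0$ on $\cl{B}$.
\end{proof}

\begin{lem}\label{l:Gdelta}
Let $K \sub S(X)$ be closed and let $Z$ be a closed $G_\delta$ subset of $K$. Every compatibility point of $Z$ is a compatibility point of $K$.
\end{lem}
\begin{proof}
Let $x$ be a compatibility point of $Z$ and let $\eps > 0$. There is a decreasing sequence $(N_k)$ of closed neighbourhoods of $x$ in $K$ with $\bigcap_k N_k \sub Z \cap B(x,\eps)$.

Suppose that no $N_k$ is covered by finitely many balls of radius $4\eps$. Choose $c_k \in N_k$ at distance greater than $4\eps$ from $x, c_0, \dots, c_{k-1}$. All cluster points of $(c_k)$ lie in $B(x,\eps)$, so they are at distance greater than $3\eps$ from every $c_k$. Hence Lemma~\ref{l:separation} applies, with $\delta = 3\eps$, to the set of even terms and the set of odd terms. This is absurd, because both closures meet $B(x,\eps)$.

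So some $N_k$ is covered by finitely many balls of radius $4\eps$. Removing from $N_k$ those balls that do not contain $x$ leaves a neighbourhood of $x$ in $K$ contained in $B(x,8\eps)$.
\end{proof}

The diagonalization in the next proof is modelled on the treatment of non-P-points of $\beta\bN$ by Balcar and Vojt\'a\v{s}~\cite{BV}.

\begin{proof}[Proof of Theorem~\ref{t:compat}]
Suppose that $x$ has countable tightness in $K$ and is not a compatibility point of $K$. Then there are $\eps > 0$ and a countable $A \sub K \setminus B(x,\eps)$ with $x \in \cl{A}$. For $a \in A$, choose $f_a \in L$ with $f_a(x) = 0$ and $f_a(a) > \eps$, and put
\[
  Z = \{z \in K : f_a(z) = 0 \text{ for all } a \in A\}.
\]
This is a closed $G_\delta$ subset of $K$ containing $x$, and
\begin{equation}\label{e:AZ}
  \partial(a,z) > \eps \quad \text{for all } a \in A,\ z \in Z.
\end{equation}
By Lemma~\ref{l:Gdelta}, $x$ is not a compatibility point of $Z$. Using tightness again, we find $0 < \delta \leq \eps$ and $B = \{b_n : n \in \bN\} \sub Z \setminus B(x,\delta)$ with $x \in \cl{B}$. Choose $g_n \in L$ with $g_n(x) = 0$ and $g_n(b_n) > \delta$. The sets
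\[
  N_n = \{z \in K : |g_k(z)| \leq 2^{-n} \text{ for all } k \leq n\}
\]
form a decreasing sequence of closed neighbourhoods of $x$ in $K$, and their intersection $Z'$ satisfies
\begin{equation}\label{e:BZ}
  \partial(b,z) > \delta \quad \text{for all } b \in B,\ z \in Z'.
\end{equation}

Call $D \sub A$ \emph{thin} if $D \setminus N_n$ is finite for every $n$. In that case, $\cl{D} \sub D \cup Z'$. As $\cl{B} \sub Z$, \eqref{e:AZ} and \eqref{e:BZ} show that Lemma~\ref{l:separation} applies to $D$ and $B$. Therefore $x$ is not in the closure of any thin set.

Let $E$ be the set of all accumulation points of thin sets. We have $x \in \cl{E}$. Indeed, if $N$ is a closed neighbourhood of $x$, then since $x \in \cl{A} \setminus A$, we can choose distinct points $d_n \in A \cap N \cap N_n$; they form a thin set with an accumulation point in $N$. By a third use of tightness, $x$ is in the closure of a countable set $\{e_k : k \in \bN\} \sub E$. Let $D_k$ be a thin set accumulating at $e_k$, and put $D = \bigcup_k (D_k \cap N_k)$. Then $D$ is thin, because $D \setminus N_n \sub \bigcup_{k<n} (D_k \setminus N_n)$. It also contains all but finitely many points of each $D_k$. Hence $\cl{D}$ contains every $e_k$, and so contains $x$, a contradiction.
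\end{proof}

\section{Proof of the main results}\label{s:main}

Let $G$ be a Polish group, with a compatible right-invariant distance $\dR \leq 1$. Left translation makes the Samuel compactification $S(G)$ of $(G,\dR)$ a $G$-flow, and we identify $M(G)$ with a minimal subflow of $S(G)$. We use the following result of Zucker, which builds on \cite{BMT} and \cite{MNT}. (As shown in \cite{Z21}, the distance used there is the restriction of $\partial$ to $M(G)$.)

\begin{fct}[Zucker~\cite{Z21}]\label{f:zucker}
The flow $M(G)$ has a comeagre orbit if and only if it has a compatibility point. In that case, it is isomorphic to $S(G/G^*)$ for a closed, extremely amenable subgroup $G^* \leq G$.
\end{fct}

\begin{proof}[Proof of Theorem~\ref{t:tight}]
Let $x$ have countable tightness in a closed $G_\delta$ subspace $Z$ of $M(G)$. By Theorem~\ref{t:compat}, $x$ is a compatibility point of $Z$. By Lemma~\ref{l:Gdelta}, it is a compatibility point of $M(G)$, and Fact~\ref{f:zucker} applies.
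\end{proof}

We turn to Theorem~\ref{t:examples}. Let $q \colon Y \to K$ be a $G$-map between minimal flows. We say that two open sets $A, B \sub Y$ are \emph{linked} if $q(A) \cap q(B)$ has non-empty interior. The next lemma collects some standard facts in the form that we need.

\begin{lem}\label{l:hp}
Let $q \colon Y \to K$ be a $G$-map between minimal flows.
\begin{enumerate}
\item\label{i:semiopen} The image of every non-empty open set has non-empty interior.
\item\label{i:criterion} If $V \cdot A \cap B \neq \emptyset$ for all linked $A, B$ and all open $V \ni 1_G$, then $q$ is highly proximal.
\item\label{i:transfer} If $q$ is highly proximal and $K$ is metrizable with meagre orbits, then $Y$ has countable $\pi$-weight and meagre orbits.
\end{enumerate}
\end{lem}
\begin{proof}
\ref{i:semiopen} A non-empty open set contains a closed set $C$ with non-empty interior. Finitely many translates of $C$ cover $Y$, so finitely many translates of the closed set $q(C)$ cover $K$.

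\ref{i:criterion} Suppose that a non-empty open set $U$ contains no fibre. Choose open sets $A \neq \emptyset$ and $B \supseteq Y \setminus U$ with disjoint closures. Then $q(B) = K$, so $A$ and $B$ are linked by \ref{i:semiopen}. But by compactness, $V \cdot A \cap B = \emptyset$ for some $V$.

\ref{i:transfer} If $U \sub Y$ is non-empty and open, then $K \setminus q(Y \setminus U)$ is a non-empty open set whose preimage lies in $U$. So a countable basis of $K$ pulls back to a $\pi$-base of $Y$. By \ref{i:semiopen}, preimages of nowhere dense sets are nowhere dense, so the preimage of each orbit is meagre.
\end{proof}

For $t \in \bT$, let $|t| \leq 1/2$ be its distance to $0$. The group $c_0(\bT)$ is Polish for the norm $\|g\| = \max_j |g(j)|$, and its finitely supported elements are dense. It is a dense subgroup of the compact group $\bT^\bN$, on which it therefore acts minimally by translation. The orbits are meagre, since $c_0(\bT)$ is covered by the nowhere dense sets $\{t : |t(j)| \leq 1/4 \text{ for all } j \geq n\}$, $n \in \bN$.

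\begin{prp}\label{p:c0}
Let $G = c_0(\bT)$ and let $Y$ be a minimal $G$-flow. Every $G$-map $q \colon Y \to \bT^\bN$ is highly proximal.
\end{prp}
\begin{proof}
For non-empty open $A, B \sub Y$, let
\[
  \rho(A,B) = \inf \{\|g\| : g \cdot A \cap B \neq \emptyset\}.
\]
This is symmetric in $A$ and $B$, and is at most $1/2$ by minimality. Let $\rho$ be the supremum of $\rho(A,B)$ over all linked pairs. By Lemma~\ref{l:hp}, it suffices to prove that $\rho = 0$. We fix an arbitrary $\delta > \rho$ and show that $\rho \leq \delta/2$.

\begin{clm}
Let $A_1, \dots, A_r \sub Y$ be open and let $O \sub \bT^\bN$ be a non-empty open set contained in every $q(A_i)$. Then there are $y \in q^{-1}(O)$ and $g_1, \dots, g_r \in G$ such that $\|g_i\| < \delta/2$ and $g_i \cdot y \in A_i$ for all $i$.
\end{clm}

We prove the claim by induction on $r$, the case $r = 0$ being trivial. The induction hypothesis gives $g_1, \dots, g_{r-1}$ of norm less than $\delta/2$ such that the open set
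\[
  A' = \{y \in q^{-1}(O) : g_i \cdot y \in A_i \text{ for all } i < r\}
\]
is non-empty. After a small perturbation, we may assume that for some $n$, all the $g_i$ vanish at the coordinates $j \geq n$. Choose $0 < \eta < 1/4$ with $\|g_i\| + \eta < \delta/2$ for all $i < r$. By Lemma~\ref{l:hp}, $q(A')$ contains a box
\[
  O' = \prod_{j<m} I_j \times \prod_{j \geq m} \bT,
\]
where $m \geq n$ and each $I_j$ is a non-empty open arc of length less than $\eta$. Since $O' \sub q(A') \sub O \sub q(A_r)$, the sets $A' \cap q^{-1}(O')$ and $A_r \cap q^{-1}(O')$ are linked. So there are $y'$ in the first set and $h \in G$ with $\|h\| < \delta$ such that $h \cdot y'$ is in the second. Both $q(y')$ and $q(y') + h$ belong to $O'$, whence $|h(j)| < \eta$ for $j < m$.

Let $k \in G$ satisfy $2k = h$ and $|k(j)| = |h(j)|/2$ for all $j$, and put $y = k \cdot y'$. Then $q(y) \in O' \sub O$, because each $I_j$ is a short arc. We have $k \cdot y \in A_r$ and $\|k\| < \delta/2$. For $i < r$, we have $(g_i - k) \cdot y \in A_i$, and considering the coordinates $j < n$ and $j \geq n$ separately gives
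\[
  \|g_i - k\| \leq \max(\|g_i\| + \eta, \|k\|) < \delta/2.
\]
This proves the claim.

Now let $A, B$ be linked. Choose a non-empty open $O \sub \bT^\bN$ so small that $O - O + O \sub q(A) \cap q(B)$. In particular, $B \cap q^{-1}(O) \neq \emptyset$. By minimality and compactness, there is a finite $F \sub G$ such that every $y \in q^{-1}(O)$ is sent into $B \cap q^{-1}(O)$ by some $f \in F$. Only elements of $O - O$ can do this, so we may assume that $F \sub O - O$. Then $O \sub q(A) - f = q((-f) \cdot A)$ for all $f \in F$. The claim gives $y \in q^{-1}(O)$ and elements $g_f$ of norm less than $\delta/2$ such that
\[
  g_f \cdot (f \cdot y) \in A \quad \text{for all } f \in F.
\]
For some $f \in F$, we also have $f \cdot y \in B$. Thus $\rho(A,B) < \delta/2$, as required.
\end{proof}

Next we describe the non-archimedean example. For a finite binary word $s$, let $[s] \sub 2^\bN$ be the corresponding cylinder. Let $K$ be the automorphism group of the rooted tree $2^{<\bN}$, acting on $2^\bN$, and let $K_n$ be the open subgroup that preserves each cylinder of length $n$. Let $D \sub 2^\bN$ be the set of eventually zero sequences, and put
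\[
  \Gamma = \{g \in K : g(D) = D\}, \qquad \Gamma_n = \Gamma \cap K_n.
\]
Equivalently, $\Gamma$ is the group of permutations of $D$ that preserve, for every $n$, the relation of having the same first $n$ digits. We give it the Polish topology of pointwise convergence on the discrete set $D$.

The inclusion $\Gamma \to K$ is continuous. Its image is dense, because it contains the automorphisms that change only boundedly many digits. It is also meagre, being covered by countably many cosets of the stabilizer of the zero sequence. So $K$ is a minimal $\Gamma$-flow with meagre orbits.

Adding modulo $2$, on each cylinder of length $l$, an element of $D \cap [0^l]$ that depends on the cylinder defines an element of $\Gamma_l$. Consequently:
\begin{itemize}
\item[$(*)$] given points $b_u, c_u \in D \cap [u]$ for each word $u$ of length $l$, some element of $\Gamma_l$ sends every $b_u$ to $c_u$.
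\end{itemize}

We need the original form of the Halpern--L\"auchli theorem. (In \cite{HL}, the nodes $t_i$ below may depend on $l$, while their length does not. The pigeonhole principle removes this dependence.)

\begin{fct}[Halpern--L\"auchli~\cite{HL}]\label{f:HL}
For every colouring of $(2^{<\bN})^d$ with two colours, there are a colour and words $t_1, \dots, t_d$ of a common length $m$ with the following property. For every $l \geq m$, there is a product $X_1 \times \dots \times X_d$, all of whose elements have that colour, such that for each $i$, every extension of $t_i$ of length $l$ has an extension in $X_i$.
\end{fct}

\begin{prp}\label{p:tree}
Let $Y$ be a minimal $\Gamma$-flow. Every $\Gamma$-map $q \colon Y \to K$ is highly proximal.
\end{prp}
\begin{proof}
If not, Lemma~\ref{l:hp} gives linked sets $A, B$ and an open $V \ni 1_\Gamma$ with $V \cdot A \cap B = \emptyset$. Translating $A$ and $B$ by the same element and conjugating $V$, we may assume that $K_n \sub q(A) \cap q(B)$ for all large $n$. Taking $n$ large and shrinking $V$, we may also assume that $V$ is the stabilizer of a tuple $a \in \prod_{s \in 2^n} (D \cap [s])$. Finally, we replace $A$ by $V \cdot A$, so that $A$ is $V$-invariant and disjoint from $B$.

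Fix $y \in q^{-1}(1_K)$. For $g \in \Gamma$, whether $g \cdot y \in A$ depends only on the tuple $g^{-1} a$. We can therefore colour $\prod_s (D \cap [s])$ red and blue so that, for $g \in \Gamma_n$, the tuple $g^{-1} a$ is red exactly when $g \cdot y \in A$. Apply Fact~\ref{f:HL}, where in the coordinate $s$ a word $u$ stands for the point $su000\dots$ of $D$. We obtain a colour, an integer $m \geq n$, and extensions $t_s$ of $s$ of length $m$ with the following property. For every $l \geq m$, there are sets $X^l_s \sub D \cap [t_s]$ such that $X^l_s$ meets each cylinder of length $l$ inside $[t_s]$, and $\prod_s X^l_s$ has the given colour. Let $C = B$ if that colour is red and $C = A$ if it is blue. In both cases, for $g \in \Gamma_n$ and $l \geq m$,
\begin{equation}\label{e:avoid}
  g^{-1} a \in \prod_s X^l_s \implies g \cdot y \notin C.
\end{equation}

By $(*)$, there is $g_0 \in \Gamma_n$ with $g_0^{-1} a \in \prod_s [t_s]$. As $g_0 \in q(C)$, the set $g_0^{-1} \cdot C$ meets the clopen set $Y_m = q^{-1}(K_m)$. By minimality and compactness, there is a finite $F \sub \Gamma$ such that each point of $Y_m$ is sent into $Y_m \cap g_0^{-1} \cdot C$ by some $f \in F$. Only elements of $\Gamma_m$ can do this, so we may assume that $F \sub \Gamma_m$.

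The tuples $f^{-1} g_0^{-1} a$, for $f \in F$, lie in $\prod_s (D \cap [t_s])$. Let $P$ be the finite set of their entries, and choose $l \geq m$ such that distinct points of $P$ lie in distinct cylinders of length $l$. By $(*)$, there is $k \in \Gamma_l$ with $k^{-1}(P \cap [t_s]) \sub X^l_s$ for every $s$. Since $k \cdot y \in Y_m$, there is $f \in F$ with $g_0 f k \cdot y \in C$. But $(g_0 f k)^{-1} a \in \prod_s X^l_s$, contradicting \eqref{e:avoid}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:examples}]
Cases \ref{i:ab} and \ref{i:na} follow from Propositions~\ref{p:c0} and~\ref{p:tree}, applied to the universal minimal flow, together with Lemma~\ref{l:hp}.

For \ref{i:prox}, let $H = \Homeo_+(\bT)$ and let $G$ be the group of sequences $(g_j) \in H^\bN$ converging uniformly to the identity. It is Polish, being a closed subgroup of $\Homeo((\bN \cup \{\infty\}) \times \bT)$. The union of the finite powers $H^n \leq G$ is dense, and the sequences of rotations form a copy of $c_0(\bT)$ in $G$. The coordinatewise action of $G$ on $\bT^\bN$ has the same orbits as that of $c_0(\bT)$, so it is minimal with meagre orbits. It is also proximal, since the action of $H$ on $\bT$ is. Fix a $G$-map $q \colon M(G) \to \bT^\bN$.

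We show that $M(G)$ is minimal as a $c_0(\bT)$-flow. The stabilizer of $0$ in $H$ is isomorphic to $\Homeo_+([0,1])$, which is extremely amenable by a theorem of Pestov~\cite{Pestov}. Its finite powers have dense union in $G_0 = \{g \in G : g_j(0) = 0 \text{ for all } j\}$, so $G_0$ is extremely amenable and fixes a point $y_0 \in M(G)$. Since $\bT^n$ is compact, the set
\[
  Y_n = \{y \in M(G) : H^n \cdot y \sub \bT^n \cdot y\}
\]
is closed. Given $g \in G$ and $h \in H^n$, define $t \in \bT^n$ by $t_j = h_j(g_j(0)) - g_j(0)$. Then $(tg)^{-1} hg \in G_0$, so $hg \cdot y_0 = tg \cdot y_0$. Thus $Y_n$ contains $G \cdot y_0$, and $Y_n = M(G)$. It follows that a closed $c_0(\bT)$-invariant subset of $M(G)$ is invariant under every $H^n$, hence under $G$. This proves minimality.

By Proposition~\ref{p:c0}, $q$ is highly proximal, and Lemma~\ref{l:hp} gives the assertions on the $\pi$-weight and the orbits. Finally, as $\bT^\bN$ is proximal, the orbit closure of any pair of points of $M(G)$ contains a pair lying in one fibre of $q$. As $q$ is highly proximal, that fibre can be translated into any non-empty open set. Hence $M(G)$ is proximal.
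\end{proof}

\begin{rmk}\label{r:BZ}
Basso and Zucker~\cite{BZ} prove that if $M(G)$ has a comeagre orbit, then the $\tau$-topology on its automorphism group is Hausdorff, and $M(G \times G)$ is a highly proximal extension of $M(G) \times M(G)$. Neither implication can be reversed. In example \ref{i:prox}, $M(G)$ is minimal and proximal, so its automorphism group is trivial. In example \ref{i:ab}, interleaving coordinates identifies $G \times G$ with $G$. By Proposition~\ref{p:c0}, the composition $M(G \times G) \to M(G) \times M(G) \to \bT^\bN \times \bT^\bN$ is highly proximal, and hence so is the first map.
\end{rmk}

\begin{rmk}
It is shown in \cite{BMT} that a metrizable $M(G)$ is transitive if $G$ has a compatible bi-invariant metric, and can be free only if $G$ is compact. Example \ref{i:ab} shows that both statements fail for countable $\pi$-weight, since $c_0(\bT)$ acts freely on $\bT^\bN$.
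\end{rmk}

\section{Universal minimal flows of small $\pi$-weight}\label{s:bounded}

We return to an arbitrary Polish group $G$. We view $M = M(G)$ as a subflow of $S(G)$ and fix a $G$-map $r \colon S(G) \to M$ which is the identity on $M$ (see \cite[Lemma~3.1]{BMT}). The proof of Theorem~\ref{t:bounded} builds cocycles as infinite sums of coboundaries, a classical device (compare Furstenberg~\cite{Fur}). They play the part that characters play in the case of the integers, treated by Balcar and B\l aszczyk~\cite{BB}.

\begin{lem}\label{l:slow}
Suppose that the conclusion of Theorem~\ref{t:bounded} fails for $V = \{g : \dR(g,1_G) < \eps\}$. Then for every finite $F \sub G$ and every $\eta > 0$, there are a continuous $h \colon S(G) \to [0,1]$, a point $x \in M$ and $g \in G$ such that $h(x) = 0$, $h(g \cdot x) = 1$, and
\[
  |h(a \cdot p) - h(p)| \leq \eta \quad \text{for all } a \in V \cup F,\ p \in S(G).
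\]
\end{lem}
\begin{proof}
We may assume that $1_G \in F = F^{-1}$, so that $A = V \cup F$ is symmetric and contained in $FV$. Let $N \geq 2/\eta$. By assumption, there are non-empty open $W, W' \sub M$ with $A^N \cdot W \cap W' = \emptyset$. Put $P = G \cap r^{-1}(W)$ and $P' = G \cap r^{-1}(W')$. Then $A^N P \cap P' = \emptyset$, $W \sub \cl{P}$ and $W' \sub \cl{P'}$. Define Lipschitz functions on $G$ by
\[
  t_k(p) = \min\bigl(1, \dR(p, A^k P)/\eps\bigr), \qquad h = \frac{1}{N} \sum_{k=0}^{N-1} t_k.
\]
Each $t_k$ vanishes on $A^k P$ and equals $1$ outside $A^{k+1} P$. Hence $t_{k+2}(ap) \leq t_k(p)$ for $a \in A$ and $p \in G$, and summing gives $h(ap) \leq h(p) + 2/N$. As $A$ is symmetric, the required inequality holds on $G$, and by continuity on $S(G)$. Moreover, $h = 0$ on $P$ and $h = 1$ on $P'$, so $h = 0$ on $W$ and $h = 1$ on $W'$. By minimality, there are $x \in W$ and $g \in G$ with $g \cdot x \in W'$.
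\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bounded}]
Suppose that the conclusion fails for some $V$, which we may take to be an open ball around $1_G$. Recursively choose finite sets $F_0 \sub F_1 \sub \dots$ with dense union in $G$, and $h_j, x_j, g_j$ as in Lemma~\ref{l:slow} for $F_j$ and $\eta = 2^{-j-2}$, making sure that $g_j \in F_{j+1}$. For $I \sub \bN$, $g \in G$ and $p \in S(G)$, set
\[
  c_I(g,p) = \sum_{j \in I} \bigl(h_j(g \cdot p) - h_j(p)\bigr).
\]
A given $g$ belongs to $V F_j$ for all large $j$, and then the $j$-th term is bounded by $2^{-j-1}$ in absolute value. So for fixed $g$, the series converges uniformly in $p$ and $I$. For $g \in V$, the $j$-th term is bounded by $2^{-j-2}$ for every $j$. As each $h_j$ is uniformly continuous on $G$, it follows that $\sup_p |c_I(g,p)| \to 0$ as $g \to 1_G$.

Define $\varphi_I(g) = \exp(i\pi c_I(g,1_G))$. For $g, p \in G$ we have
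\begin{equation}\label{e:cocycle}
  \varphi_I(g \cdot p) = \exp\bigl(i\pi c_I(g,p)\bigr) \, \varphi_I(p).
\end{equation}
Thus $\varphi_I$ is uniformly continuous on $(G,\dR)$. It extends to a continuous function of modulus $1$ on $S(G)$, and \eqref{e:cocycle} holds for all $p \in S(G)$.

Let $I \neq J$, put $\psi = \varphi_I / \varphi_J$, and let $j$ be the least integer at which $I$ and $J$ differ. Since $g_j \in F_k$ for all $k > j$, we have
\[
  3/4 \leq |c_I(g_j,x_j) - c_J(g_j,x_j)| \leq 5/4.
\]
By \eqref{e:cocycle}, $|\psi(g_j \cdot x_j) - \psi(x_j)| > 1$. So $\varphi_I/\varphi_J$ has oscillation greater than $1$ on $M$ whenever $I \neq J$.

Now fix a $\pi$-base of $M$ of cardinality less than $2^{\aleph_0}$. Each $\varphi_I$ has oscillation at most $1/10$ on some member of it, so one member $W$ works for infinitely many $I$. Choose a finite $E \sub G$ with $E \cdot W = M$. Among infinitely many subsets of $\bN$, there are distinct ones that agree on as long an initial segment as we like. By uniform convergence, we can thus find $I \neq J$, both associated with $W$, such that $\psi = \varphi_I/\varphi_J$ satisfies
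\[
  |\psi(e \cdot p) - \psi(p)| \leq \pi \, |c_I(e,p) - c_J(e,p)| \leq 1/10
  \quad \text{for all } e \in E,\ p \in M.
\]
The oscillation of $\psi$ is at most $2/10$ on $W$, hence at most $4/10$ on $M$, a contradiction.
\end{proof}

We end with two consequences.

\begin{cor}\label{c:Fsigma}
Let $G$ be a Polish group such that $M(G)$ has $\pi$-weight less than $2^{\aleph_0}$, and let $X$ be a minimal $G$-flow whose orbit equivalence relation $E$ is $F_\sigma$ in $X^2$. Then $G$ acts transitively on $X$.
\end{cor}
\begin{proof}
Write $E = \bigcup_n R_n$ with each $R_n$ closed. The closed sets $\{(g,x) : (x, g \cdot x) \in R_n\}$ cover the Baire space $G \times X$. So one of them contains a set $g_0 V_0 \times U$, where $V_0 \ni 1_G$ and $U \neq \emptyset$ are open. For that $n$, the closed relation $R' = \{(x,y) : (x, g_0 \cdot y) \in R_n\} \sub E$ contains $(x, v \cdot x)$ for all $x \in U$ and $v \in V_0$. Cover $X$ by finitely many translates $a_i \cdot U$ and put
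\[
  R = \bigcup_i \{(a_i \cdot x, a_i \cdot y) : (x,y) \in R'\}, \qquad V = \bigcap_i a_i V_0 a_i^{-1}.
\]
Then $R \sub E$ is closed and contains the graph of every $v \in V$.

Take $F$ and $N$ from Theorem~\ref{t:bounded}, whose conclusion passes to the factor $X$ of $M(G)$. The relation $Q = \{(x, f \cdot y) : (x,y) \in R,\ f \in F\} \sub E$ is closed and contains the graph of every element of $FV$. Its $N$-fold composition is contained in $E$, is closed by compactness, and is dense in $X^2$ by the choice of $F$ and $N$. Hence $E = X^2$.
\end{proof}

One cannot replace $F_\sigma$ by $F_{\sigma\delta}$ here, even if only a comeagre orbit is wanted, as the action of $c_0(\bT)$ on $\bT^\bN$ shows.

\begin{cor}\label{c:lc}
If $G$ is a locally compact, non-compact Polish group, then $M(G)$ has $\pi$-weight $2^{\aleph_0}$.
\end{cor}
\begin{proof}
Being separable and compact, $M(G)$ has weight at most $2^{\aleph_0}$. Suppose that its $\pi$-weight is less than $2^{\aleph_0}$. Since $G$ is $\sigma$-compact, Corollary~\ref{c:Fsigma} shows that the action on $M(G)$ is transitive. By Veech's theorem~\cite{Veech}, a locally compact group acts freely on its universal minimal flow. The open mapping theorem for transitive actions of $\sigma$-compact, locally compact groups then makes $G$ homeomorphic to $M(G)$, so $G$ is compact.
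\end{proof}

Corollary~\ref{c:lc} was known for countable groups (Glasner, Tsankov, Weiss, and Zucker~\cite{GTWZ}) and for totally disconnected groups with a compact open normal subgroup (Barto\v{s}ov\'a~\cite{Bar}). For general locally compact, non-compact Polish groups, it strengthens the theorems that $M(G)$ is not metrizable~\cite{KPT} and has no point of first countability~\cite{BZ}.

\begin{thebibliography}{99}

\bibitem{AKL} O.~Angel, A.~S. Kechris, and R.~Lyons, \emph{Random orderings and unique ergodicity of automorphism groups}, J. Eur. Math. Soc. \textbf{16} (2014), 2059--2095.

\bibitem{BB} B.~Balcar and A.~B\l aszczyk, \emph{On minimal dynamical systems on Boolean algebras}, Comment. Math. Univ. Carolin. \textbf{31} (1990), 7--11.

\bibitem{BV} B.~Balcar and P.~Vojt\'a\v{s}, \emph{Almost disjoint refinement of families of subsets of $N$}, Proc. Amer. Math. Soc. \textbf{79} (1980), 465--470.

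\bibitem{Bar} D.~Barto\v{s}ov\'a, \emph{Universal minimal flows of extensions of and by compact groups}, arXiv:2103.10991.

\bibitem{BZ} G.~Basso and A.~Zucker, \emph{Topological groups with tractable minimal dynamics}, arXiv:2412.05659.

\bibitem{BMT} I.~Ben~Yaacov, J.~Melleray, and T.~Tsankov, \emph{Metrizable universal minimal flows of Polish groups have a comeagre orbit}, Geom. Funct. Anal. \textbf{27} (2017), 67--77.

\bibitem{BHJN} S.~Brenner, J.~Hubi\v{c}ka, C.~Jahel, and J.~Ne\v{s}et\v{r}il, \emph{Parity obstructions to precompact Ramsey expansions}, arXiv:2611.38698.

\bibitem{EHN} D.~M. Evans, J.~Hubi\v{c}ka, and J.~Ne\v{s}et\v{r}il, \emph{Automorphism groups and Ramsey properties of sparse graphs}, Proc. Lond. Math. Soc. \textbf{119} (2019), 515--546.

\bibitem{Fur} H.~Furstenberg, \emph{Strict ergodicity and transformation of the torus}, Amer. J. Math. \textbf{83} (1961), 573--601.

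\bibitem{GTWZ} E.~Glasner, T.~Tsankov, B.~Weiss, and A.~Zucker, \emph{Bernoulli disjointness}, Duke Math. J. \textbf{170} (2021), 615--651.

\bibitem{HL} J.~D. Halpern and H.~L\"auchli, \emph{A partition theorem}, Trans. Amer. Math. Soc. \textbf{124} (1966), 360--367.

\bibitem{KPT} A.~S. Kechris, V.~G. Pestov, and S.~Todorcevic, \emph{Fra\"{\i}ss\'e limits, Ramsey theory, and topological dynamics of automorphism groups}, Geom. Funct. Anal. \textbf{15} (2005), 106--189.

\bibitem{Kw} A.~Kwiatkowska, \emph{Universal minimal flows of generalized Wa\.zewski dendrites}, J. Symb. Log. \textbf{83} (2018), 1618--1632.

\bibitem{MNT} J.~Melleray, L.~Nguyen~Van~Th\'e, and T.~Tsankov, \emph{Polish groups with metrizable universal minimal flows}, Int. Math. Res. Not. (2016), no.~5, 1285--1307.

\bibitem{Pestov} V.~G. Pestov, \emph{On free actions, minimal flows, and a problem by Ellis}, Trans. Amer. Math. Soc. \textbf{350} (1998), 4149--4165.

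\bibitem{Veech} W.~A. Veech, \emph{Topological dynamics}, Bull. Amer. Math. Soc. \textbf{83} (1977), 775--830.

\bibitem{Z16} A.~Zucker, \emph{Topological dynamics of automorphism groups, ultrafilter combinatorics, and the generic point problem}, Trans. Amer. Math. Soc. \textbf{368} (2016), 6715--6740.

\bibitem{Z21} A.~Zucker, \emph{Maximally highly proximal flows}, Ergodic Theory Dynam. Systems \textbf{41} (2021), 2220--2240.

\end{thebibliography}

\end{document}
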